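\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ov}{\overline}

\begin{document}

\title{Short proofs for the smallest univoque base of a number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $x>0$, let $q_s(x)$ be the infimum of the bases $q\in(1,2]$ in which $x$ has exactly one expansion with digits $0$ and $1$. Allaart and Kong proved that $q_s$ is c\`adl\`ag without downward jumps, that almost all of its level sets are finite, and that infinitely many are infinite. They also showed that the level set at the Komornik-Loreti constant $q_{KL}$ has infinitely many accumulation points of each side. We give short proofs of all these theorems, which need neither an algorithm for $q_s$ nor sharp numerical estimates.

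The proofs give somewhat more. The function $x\mapsto xq_s(x)$ is nondecreasing, and infinitely many level sets, including the one at $q_{KL}$, have the cardinality of the continuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expansions in non-integer bases go back to R\'enyi \cite{Re} and Parry \cite{Pa}. For $q\in(1,2]$, a \emph{$q$-expansion} of $x$ is a sequence $d=(d_i)\in\{0,1\}^\N$ with
\[
x=\sum_{i=1}^\f\frac{d_i}{q^i}=:(d)_q .
\]
Every $x\in[0,1/(q-1)]$ has at least one. The points having only one were first studied by Erd\H os and his coauthors \cite{EHJ,EJK}, and their structure for fixed $q$ is described in \cite{GS,dVK09,dVKL22}.

Here we fix $x>0$ and consider the set
\[
\ub(x):=\{q\in(1,2]: x\text{ has exactly one $q$-expansion}\}.
\]
Komornik and Loreti \cite{KL98} found the least element $q_{KL}\approx1.787$ of $\ub:=\ub(1)$. The set $\ub(x)$ is never empty: it contains $1+1/x$ when $x\ge1$, and it has Hausdorff dimension one when $x<1$ by a theorem of L\"u, Tan and Wu \cite{LTW}. So we may define
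\[
q_s(x):=\inf\ub(x)\le 2,\qquad L(q):=\{x>0:q_s(x)=q\}.
\]
The function $q_s$ was introduced by Kong \cite{Ko} and studied in depth by Allaart and Kong \cite{AK}. The purpose of this paper is to give simpler proofs of the four main results of \cite{AK}, namely Theorems 1.1--1.4 there. Each statement below contains the statement with the same number in \cite{AK}.

\begin{theorem}\label{thm:cadlag}
The function $x\mapsto xq_s(x)$ is nondecreasing and right-continuous on $(0,\f)$. Hence $q_s$ is right-continuous, has a left-hand limit at every point, never jumps downward, and has at most countably many discontinuities.
\end{theorem}

The next result concerns typical level sets.

\begin{theorem}\label{thm:finite}
If $q\in(1,2]\setminus\ov{\ub}$, then $L(q)$ is finite. In particular, $L(q)$ is finite for Lebesgue almost every $q$.
\end{theorem}

The level $q_{KL}$ behaves very differently.

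\begin{theorem}\label{thm:KL}
There is a continuum of points $x$ with $q_s(x)=\min\ub(x)=q_{KL}$. All but countably many points of $L(q_{KL})$ are both left and right accumulation points of $L(q_{KL})$.
\end{theorem}

\begin{theorem}\label{thm:many}
Infinitely many level sets of $q_s$ are infinite, and even have the cardinality of the continuum.
\end{theorem}

The only earlier proofs we know are those of \cite{AK}. There, right continuity and Theorem \ref{thm:finite} are derived from an algorithm that computes $q_s$ on $(0,1)$, together with an explicit description of $q_s$ on $[1,\f)$. We use compactness arguments instead, and they treat all $x>0$ at once. The infinite level sets are obtained in \cite{AK} from a recursively defined set of tails of the Thue--Morse sequence and a chain of estimates with carefully computed constants. We concatenate long Thue--Morse type blocks, so that one crude estimate suffices and gives Theorems \ref{thm:KL} and \ref{thm:many} together.

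Several ideas are taken from earlier work. Keeping a sequence fixed while the base varies is the method of arcs of \cite{AK}, and the monotonicity in Theorem \ref{thm:cadlag} is a convenient form of their bound on the slopes of arcs. The spacing argument that ends the proof of Theorem \ref{thm:finite} is also theirs. The compact sets $\vs_q$ come from de Vries and Komornik \cite{dVK09,dVK11}. Lemma \ref{lem:isolated}, and the truncation in Lemma \ref{lem:right}, are variants of their results on these sets (see also \cite{dVKL22}), and we prove them directly. Concatenations of Thue--Morse blocks appear in Glendinning and Sidorov \cite{GS}, and those we use are limits of tails of the kind considered in \cite[Section 6]{AK}.

No result of \cite{AK} is used in the proofs. Besides the nonemptiness of $\ub(x)$, we quote only three standard facts about $\ub$, stated in Section \ref{sec:prelim}. We prove Theorem \ref{thm:cadlag} in Section \ref{sec:cont} and the other three theorems in Section \ref{sec:level}. The further results of \cite{AK}, such as the algorithm, the location of the jumps, the explicit points of $L(q_{KL})$ and the maximum of $q_s$, are not reproved here. Section \ref{sec:open} discusses some questions from that paper.

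\section{Preliminaries}\label{sec:prelim}

We give $\{0,1\}^\N$ the product topology and the lexicographical order $\prec$, and write $\si$ for the shift. The \emph{reflection} $\ov d$ of a sequence or word $d$ is obtained by exchanging $0$ and $1$. A word $w$ has length $|w|$, and $(w)_q$ means $(w0^\f)_q$. A sequence is called \emph{infinite} if it contains infinitely many $1$'s. We put $q_G:=(1+\sqrt5)/2$.

We use the notation $(d)_q$ for every $q>1$. This quantity is continuous in $(d,q)$, and for $d\neq0^\f$ it decreases strictly to $0$ as $q\to\f$. Clearly $(d)_q+(\ov d)_q=1/(q-1)$. If $1<p<q$ and $d$ begins with $0^k$, where $k\ge0$, then comparing terms gives
\begin{equation}\label{eq:compare}
\Big(\frac qp\Big)^{k+1}(d)_q\le (d)_p\le (d)_q+\frac1{p-1}-\frac1{q-1}.
\end{equation}

\subsection{Folded tails and unique expansions}

For $n\ge1$, define the $n$th \emph{folded tail} of $d$ by
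\[
d^{[n]}:=\begin{cases}\si^nd&\text{if }d_n=0,\\ \ov{\si^nd}&\text{if }d_n=1.\end{cases}
\]
Thus $0d^{[n]}$ is either $\si^{n-1}d$ or its reflection, and $(d^{[n]})^{[m]}=d^{[n+m]}$.

Let $q\in(1,2]$. The numbers with a $q$-expansion fill $[0,1/(q-1)]$. Therefore $(d)_q$ has an expansion that first differs from $d$ in place $n$ if and only if $(d^{[n]})_q\ge1$. So the set of unique $q$-expansions is
\[
\us_q=\{d:(d^{[n]})_q<1\text{ for all }n\ge1\}.
\]
We also use the compact set
\[
\vs_q:=\{d:(d^{[n]})_q\le1\text{ for all }n\ge1\}.
\]
Both sets are invariant under shift and reflection. In particular, if $d\in\vs_q$, then $d^{[n]}$ and $0d^{[n]}$ lie in $\vs_q$. By monotonicity and continuity in the base,
\begin{equation}\label{eq:nested}
\us_p\subseteq\vs_p\subseteq\us_q\quad\text{and}\quad \vs_p=\bigcap_{p<r\le2}\vs_r\qquad\text{for }1<p<q\le2.
\end{equation}

The following two lemmas are classical (cf.~\cite{EJK,GS}). We include their proofs.

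\begin{lemma}\label{lem:gap}
Let $q\in(1,2)$.
\begin{enumerate}[{\rm(i)}]
\item If $c,d\in\vs_q$ first differ in place $n$, and $d\prec c$, then
\[
(c)_q-(d)_q\ge\frac{2-q}{q-1}\,q^{-n}.
\]
In particular, $d\mapsto(d)_q$ is strictly increasing on $\vs_q$.
\item Suppose $\al\in\vs_q$ and $(\al)_q=1$. Then $d^{[n]}\preceq\al$ for all $d\in\vs_q$ and $n\ge1$. Moreover, every $d\in\vs_q\setminus\us_q$ has $d^{[n]}=\al$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c_n=1$ and $d_n=0$,
\[
q^n\big((c)_q-(d)_q\big)=1+\frac1{q-1}-(c^{[n]})_q-(d^{[n]})_q\ge\frac1{q-1}-1.
\]
This is (i). For (ii), apply (i) to $d^{[n]}$ and $\al$.
\end{proof}

\begin{lemma}\label{lem:golden}
If $1<q\le q_G$, then $\us_q=\{0^\f,1^\f\}$.
\end{lemma}

\begin{proof}
A nonconstant $d\in\us_q$ has a folded tail $d^{[n]}$ that begins with $1$. As $(11)_q\ge1$, this tail begins with $10$, so $d^{[n+1]}$ also begins with $1$. By induction $d^{[n]}=(10)^\f$. But $((10)^\f)_q\ge1$, a contradiction.
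\end{proof}

\subsection{Univoque bases and de Vries-Komornik numbers}

We quote the following facts from \cite{KL98,KL07,dVK09}. The formulation of (B) is that of \cite{dVKL16} (see also \cite[Section 1]{dVKL22}), and for (C) see also \cite{KLi}.
\begin{enumerate}[(A)]
\item The closure $\ov\ub$ is a Cantor set of Lebesgue measure zero, with least element $q_{KL}$ and greatest element $2$.
\item A base $q\in(1,2]$ lies in $\ov\ub$ if and only if $1$ has exactly one infinite $q$-expansion.
\item Let $q$ be the right endpoint of a component of $(1,2]\setminus\ov\ub$. Then $q\in\ub$, and there is $m\ge1$ such that the $q$-expansion $\al$ of $1$ satisfies
\begin{equation}\label{eq:dVK}
\al_M=1\quad\text{and}\quad\al_{M+1}\dots\al_{2M-1}=\ov{\al_1\dots\al_{M-1}}\qquad\text{for }M=m,2m,4m,\dots.
\end{equation}
\end{enumerate}
The bases in (C) are the \emph{de Vries-Komornik numbers}. The smallest is $q_{KL}$, for which $m=1$ and $0\al$ is the Thue--Morse sequence. By (A), every right neighbourhood of $q_{KL}$ contains infinitely many of them.

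\section{Monotonicity and continuity of $\inf\ub(x)$}\label{sec:cont}

Put $F(x):=xq_s(x)$.

\begin{lemma}\label{lem:monotone}
If $q\in(1,2]$, $c\in\vs_q$ and $0<y<(c)_q$, then $F(y)\le q\,(c)_q$. Consequently, $F$ is nondecreasing.
\end{lemma}

\begin{proof}
Choose $r>q$ with $(c)_r=y$. If $r\le2$, then $c\in\us_r$ by \eqref{eq:nested}, so $q_s(y)\le r$. If $r>2$, the same inequality is trivial. Hence $F(y)\le r\,(c)_r\le q\,(c)_q$, by \eqref{eq:compare} with $k=0$.

Now let $0<y<x$. For each $q\in\ub(x)$ we may take $c$ to be the $q$-expansion of $x$, and obtain $F(y)\le qx$. Taking the infimum over $q$ gives $F(y)\le F(x)$.
\end{proof}

In particular, the right-hand limit $F(x+)$ exists.

\begin{lemma}\label{lem:right}
If $x>0$ and $q\in\ub(x)$, then $F(x+)\le qx$.
\end{lemma}

\begin{proof}
Let $d\in\us_q$ be the expansion of $x$, and put $s:=\sup_n(d^{[n]})_q\le1$.

\emph{Case 1.} $s<1$. By \eqref{eq:compare}, $d\in\us_p$ for all $p<q$ close to $q$. Since $(d)_p>x$, Lemma \ref{lem:monotone} gives $F(x+)\le p\,(d)_p$. Now let $p\nearrow q$.

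\emph{Case 2.} $s=1$. The sequences $0d^{[n]}$ lie in the compact set $\vs_q$, so there is a sequence $\al$ with $0\al\in\vs_q$ and $(\al)_q=1$. The set $Z:=\{n:d_n=0\}$ is infinite, for otherwise $d^{[n]}=0^\f$ for large $n$ and $s<1$. For $n\in Z$, put
\[
z_n:=(d_1\dots d_{n-1}1)_q=x+q^{-n}\big(1-(d^{[n]})_q\big).
\]
Then $z_n>x$ and $z_n\to x$. Hence there are infinitely many $n\in Z$ such that $z_n\le z_j$ for all $j\in Z$ with $j<n$.

For such an $n$, let $c:=d_1\dots d_n\al$, so that $(c)_q=z_n$. We check that $(c^{[j]})_q\le1$ for every $j$.
\begin{itemize}
\item If $j<n$ and $d_j=0$, then $(c^{[j]})_q=1-q^j(z_j-z_n)\le1$.
\item If $j<n$ and $d_j=1$, then $(c^{[j]})_q=(d^{[j]})_q-q^j(z_n-x)<1$.
\item If $j\ge n$, then $c^{[j]}$ is a folded tail of $0\al\in\vs_q$.
\end{itemize}
Thus $c\in\vs_q$, and Lemma \ref{lem:monotone} gives $F(x+)\le qz_n$. Now let $n\to\f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cadlag}]
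By Lemma \ref{lem:monotone}, $F$ is nondecreasing. Taking the infimum over $q$ in Lemma \ref{lem:right} gives $F(x+)\le F(x)$, so $F$ is right-continuous. A nondecreasing function has left-hand limits, jumps only upward, and has at most countably many discontinuities. All these properties, and right continuity, pass to $q_s(x)=F(x)/x$.
\end{proof}

\section{The level sets of $\inf\ub(x)$}\label{sec:level}

\subsection{Finite level sets}

Note that $q\in(1,2]\setminus\ov\ub$ implies $q<2$, by (A).

\begin{lemma}\label{lem:isolated}
Let $q\in(1,2]\setminus\ov\ub$. There is $r\in(q,2]$ such that every element of $\vs_q\setminus\us_q$ is an isolated point of $\vs_r$.
\end{lemma}

\begin{proof}
We may assume $\vs_q\ne\us_q$. Then some folded tail $\al\in\vs_q$ has $(\al)_q=1$. It is infinite, because $10^\f\notin\vs_q$. By (B), $1$ has another infinite expansion $\beta$. Let $m$ be the first place where $\al$ and $\beta$ differ. Then $(\al^{[m]})_q\ge1$, so $\al^{[m]}=\al$ by Lemma \ref{lem:gap}. If $\al_m=0$, then $(\si^m\beta)_q=(\al^{[m]})_q-1=0$, which is impossible as $\beta$ is infinite. Hence $\al_m=1$, and with $a:=\al_1\dots\al_m$ we have
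\[
\al=a\ov\al=(a\ov a)^\f.
\]

Suppose $d\in\vs_q$ and $d^{[1]}=ae$ for some sequence $e$. Then $d^{[m+1]}=\ov e$. Lemma \ref{lem:gap}(ii) gives both $ae\preceq a\ov\al$ and $\ov e\preceq\al$, so $e=\ov\al$. Therefore the compact set
\[
\{d: d^{[1]}\text{ begins with $a$ but not with }a\ov a\}
\]
does not meet $\vs_q$. By \eqref{eq:nested} and compactness, it does not meet $\vs_r$ for some $r>q$.

Now let $d\in\vs_r$, and suppose $d^{[n]}$ begins with $a$. By shift invariance it begins with $a\ov a$, so $d^{[n+m]}$ begins with $a$. By induction $d^{[n]}=\al$. Finally, each $c\in\vs_q\setminus\us_q$ has $c^{[n]}=\al$ for some $n$. By what we have just shown, $c$ is the only element of $\vs_r$ beginning with $c_1\dots c_{n+m}$.
\end{proof}

\begin{proposition}\label{prop:attained}
If $q_s(x)\notin\ov\ub$, then $q_s(x)=\min\ub(x)$.
\end{proposition}

\begin{proof}
Put $q:=q_s(x)$ and suppose $q\notin\ub(x)$. There are bases $r_k>q$ decreasing to $q$, and sequences $c^{(k)}\in\us_{r_k}$ with $(c^{(k)})_{r_k}=x$. Passing to a subsequence, we may assume $c^{(k)}\to c$. Then $(c)_q=x$, and $c\in\vs_q$ by \eqref{eq:nested}. Since $q\notin\ub(x)$, we have $c\notin\us_q$. Lemma \ref{lem:isolated} now forces $c^{(k)}=c$ for large $k$. But then $(c)_{r_k}=(c)_q=x>0$, which is impossible.
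\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $q\in(1,2]\setminus\ov\ub$. By Lemma \ref{lem:isolated}, $\us_q$ is obtained from $\vs_q$ by deleting isolated points, so it is compact. By shift invariance,
\[
\sup\{(d^{[n]})_q:d\in\us_q,\ n\ge1\}=\max\{(d^{[1]})_q:d\in\us_q\}<1.
\]
Hence \eqref{eq:compare} provides $p\in(1,q)$ with $\us_q\subseteq\us_p$. Letting the base run through $[p,q)$, we find that
\begin{equation}\label{eq:below}
q_s(y)<q\qquad\text{whenever }d\in\us_q\text{ and }(d)_q<y\le(d)_p.
\end{equation}
Put $\lambda:=q/p>1$, and fix $k\ge1$ with $\lambda^k\ge q$.

Let $x\in L(q)$. By Proposition \ref{prop:attained}, $x=(d)_q$ for some $d\in\us_q$. By \eqref{eq:compare} and \eqref{eq:below}, the interval $(x,\lambda x]$ contains no point of $L(q)$. Moreover, $d$ cannot begin with $0^k$. If it did, then $(d)_q=(d^{[1]})_q/q<1$, so $0d\in\us_q$, while \eqref{eq:compare} gives
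\[
(0d)_q=\frac xq<x\le\lambda^{k+2}\,\frac xq\le(0d)_p .
\]
This contradicts \eqref{eq:below}.

Thus $L(q)\subseteq[q^{-k},1/(q-1)]$, and any two points of $L(q)$ differ by a factor greater than $\lambda$. So $L(q)$ is finite. The last assertion of the theorem follows from (A).
\end{proof}

\subsection{Uncountable level sets}

Theorems \ref{thm:KL} and \ref{thm:many} are consequences of the next result. Its hypothesis $q(q-1)\le q_G$ holds, for instance, whenever $q\le1.86$.

\begin{theorem}\label{thm:continuum}
Let $q$ be a de Vries-Komornik number with $q(q-1)\le q_G$. Then there is a continuum of points $x$ with $\min\ub(x)=q$.
\end{theorem}

\begin{proof}
Let $\al$ and $m$ be as in (C). Note that $q<2$, and that $\al_1=1$, since otherwise $1=(\al^{[1]})_q/q<1$. Put $\ell:=1\ov\al$. Then $\ell\in\vs_q$ and $(\ell)_q=1/(q(q-1))$. By Lemma \ref{lem:gap}(ii), every $e\in\vs_q$ satisfies
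\begin{equation}\label{eq:extreme}
e\succeq\ell\quad\text{if }e_1=1,\qquad\qquad e\preceq\ov\ell\quad\text{if }e_1=0.
\end{equation}
For $k\ge0$, let $w_k$ be the prefix of $\ell$ of length $2^km$. Each $w_k$ begins with $1$, and \eqref{eq:dVK} says that
\[
w_{k+1}=w_k\ov{w_k}.
\]
Fix $N$ so large that
\begin{equation}\label{eq:N}
\frac{2-q}{q-1}\,q^{2^Nm-1}\ge27 .
\end{equation}
Consider all sequences
\begin{equation}\label{eq:c}
c=w_{k_1}w_{k_2}w_{k_3}\dots,\qquad\text{where }k_1=N\text{ and }k_{j+1}-k_j\in\{1,3\}\text{ for all }j.
\end{equation}
Given $c$, write $W_j:=w_{k_1}\dots w_{k_j}$, and let $W_0$ be the empty word.

\medskip
\emph{Step 1.} We show that every such $c$ lies in $\vs_q$, and that a continuum of them lie in $\us_q$.

Since $\ov{w_{k+2}}=\ov{w_{k+1}}\,w_k\,\ov{w_k}$, the word $\ov{w_k}$ is a suffix of $\ov{w_{k+2}}$. We claim that $W_j$ is a suffix of $\ov{w_{k_j+1}}=\ov{w_{k_j}}\,w_{k_j}$. This is clear for $j=1$. If it holds for $j$, then $W_j$ is a suffix of $\ov{w_{k_{j+1}}}$, because $k_{j+1}$ is $k_j+1$ or $k_j+3$. Appending $w_{k_{j+1}}$ gives the claim for $j+1$. So every $W_j$ occurs in $\ov\ell$. Hence $c$ is a limit of shifts of $\ov\ell$, and $c\in\vs_q$.

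Different choices of $(k_j)$ give different sequences. Indeed, after $W_j$ the sequence $c$ continues with $w_{k_j+1}1$ if $k_{j+1}=k_j+1$, and with $w_{k_j+1}0$ otherwise. Finally, $\vs_q\setminus\us_q$ is countable, since its elements end in $\al$ or $\ov\al$ by Lemma \ref{lem:gap}(ii).

\medskip
\emph{Step 2.} Let $c$ be as in \eqref{eq:c} and $x:=(c)_q$. We show that $\ub(x)$ contains no base $p<q$.

Suppose that $x=(d)_p$ with $p<q$ and $d\in\us_p\subseteq\vs_q$. Then $(d)_q<(c)_q$, so $d\prec c$ by Lemma \ref{lem:gap}. In particular $d\ne0^\f,1^\f$, so $p>q_G$ by Lemma \ref{lem:golden}. By \eqref{eq:extreme} and the hypothesis on $q$,
\[
x\ge(\ell)_q=\frac1{q(q-1)}\ge\frac1{q_G}>\frac1p .
\]
Therefore $d_1=1$, because $d_1=0$ would give $x=(d^{[1]})_p/p<1/p$.

As $d\neq c$, there is a largest $j\ge1$ such that $d$ begins with $W_{j-1}1$. Write $d=W_{j-1}e$, $w:=w_{k_j}$ and $M:=|w|$. By \eqref{eq:extreme} and $d\prec c$,
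\[
\ell\preceq e\prec w\,w_{k_{j+1}}w_{k_{j+2}}\dots.
\]
Both bounds begin with $w$, so $e$ does too. By the maximality of $j$, the next digit of $e$ is $0$. Thus $c$ and $d$ first differ in place $|W_j|+1$.

A second application of \eqref{eq:extreme} now gives $\ell\preceq e\preceq w\ov\ell$. These two bounds both begin with $w\ov w$. So $e$ agrees with $\ell$ in $2M$ places, which means that $e^{[1]}$ begins with $A:=\al_1\dots\al_{2M-1}$. Since $e\in\us_p$,
\[
(A)_p<1=(\al)_q\le(A)_q+\frac q{q-1}\,q^{-2M}.
\]
Both $p$ and $q$ exceed $3/2$, so $p/(p-1)$ and $q/(q-1)$ are less than $3$. As $\al_1=1$, we obtain
\[
\frac1p-\frac1q\le(A)_p-(A)_q<3q^{-2M}.
\]
Combining this with Lemma \ref{lem:gap}(i) and \eqref{eq:compare} yields
\begin{align*}
\frac{2-q}{q-1}\,q^{-|W_j|-1}&\le(c)_q-(d)_q=(d)_p-(d)_q\le\frac1{p-1}-\frac1{q-1}\\
&=\frac p{p-1}\cdot\frac q{q-1}\Big(\frac1p-\frac1q\Big)<27q^{-2M}.
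\end{align*}
However, $|W_j|\le(2^N+2^{N+1}+\dots+2^{k_j})m=2M-2^Nm$. This contradicts \eqref{eq:N}.

\medskip
By Step 2, $\min\ub((c)_q)=q$ for every $c\in\us_q$ of the form \eqref{eq:c}. By Step 1 there is a continuum of such $c$, and their values $(c)_q$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:KL} and \ref{thm:many}]
Theorem \ref{thm:continuum} applies to $q_{KL}$ and to the infinitely many de Vries-Komornik numbers in $(q_{KL},1.8)$. This proves Theorem \ref{thm:many} and the first assertion of Theorem \ref{thm:KL}.

For the second assertion, let $E$ be any set of reals. Each $x\in E$ that is not a right accumulation point of $E$ is the left endpoint of an open interval missing $E$. These intervals are pairwise disjoint, so there are at most countably many such $x$. The same holds on the left. Now take $E=L(q_{KL})$.
\end{proof}

\begin{remark}
The estimate in Step 2 works because the two scales differ. The base $p$ is determined up to an error of order $q^{-2M}$, whereas the wrong digit occurs about $2^Nm$ places before place $2M$, or earlier still. Since $N$ is free, the values of the constants do not matter.
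\end{remark}

\section{Open problems}\label{sec:open}

Allaart and Kong asked whether $L(q_{KL})$ has two-sided accumulation points, and whether every level set is countable \cite[Question 9.2]{AK}. By Theorem \ref{thm:KL}, the answers are yes and no, respectively. With hindsight, uncountability can also be extracted from their work: their points in $L(q_{KL})$ form a set without isolated points, and right continuity puts all but countably many points of its closure in $L(q_{KL})$.

They also asked whether $L(q)$ has infinitely many accumulation points when $q$ is a de Vries-Komornik number below the tribonacci number $1.839\dots$ \cite[Question 9.5]{AK}. Theorem \ref{thm:continuum} shows that it does.

We have not addressed their remaining questions. Theorems \ref{thm:finite} and \ref{thm:continuum} suggest the following strengthening of \cite[Question 9.4]{AK}.

\begin{question}
For which $q\in\ov\ub$ is $L(q)$ uncountable? Can a level set of $q_s$ have positive Hausdorff dimension?
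\end{question}

\begin{thebibliography}{99}

\bibitem{AK} P. Allaart and D. Kong, \emph{On the smallest base in which a number has a unique expansion}, arXiv:2006.07927 (2020).

\bibitem{dVK09} M. de Vries and V. Komornik, \emph{Unique expansions of real numbers}, Adv. Math. \textbf{221} (2009), 390--427.

\bibitem{dVK11} M. de Vries and V. Komornik, \emph{A two-dimensional univoque set}, Fund. Math. \textbf{212} (2011), 175--189.

\bibitem{dVKL16} M. de Vries, V. Komornik and P. Loreti, \emph{Topology of the set of univoque bases}, Topology Appl. \textbf{205} (2016), 117--137.

\bibitem{dVKL22} M. de Vries, V. Komornik and P. Loreti, \emph{Topology of univoque sets in real base expansions}, arXiv:2109.01460 (2021).

\bibitem{EHJ} P. Erd\H os, M. Horv\'ath and I. Jo\'o, \emph{On the uniqueness of the expansions $1=\sum q^{-n_i}$}, Acta Math. Hungar. \textbf{58} (1991), 333--342.

\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, \emph{Characterization of the unique expansions $1=\sum_{i=1}^\f q^{-n_i}$ and related problems}, Bull. Soc. Math. France \textbf{118} (1990), 377--390.

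\bibitem{GS} P. Glendinning and N. Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. \textbf{8} (2001), 535--543.

\bibitem{KL98} V. Komornik and P. Loreti, \emph{Unique developments in non-integer bases}, Amer. Math. Monthly \textbf{105} (1998), 636--639.

\bibitem{KL07} V. Komornik and P. Loreti, \emph{On the topological structure of univoque sets}, J. Number Theory \textbf{122} (2007), 157--183.

\bibitem{Ko} D. Kong, \emph{On small univoque bases of real numbers}, Acta Math. Hungar. \textbf{150} (2016), 194--208.

\bibitem{KLi} D. Kong and W. Li, \emph{Hausdorff dimension of unique beta expansions}, Nonlinearity \textbf{28} (2015), 187--209.

\bibitem{LTW} F. L\"u, B. Tan and J. Wu, \emph{Univoque sets for real numbers}, Fund. Math. \textbf{227} (2014), 69--83.

\bibitem{Pa} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

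\bibitem{Re} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\end{thebibliography}

\end{document}
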